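# The threshold for almost all graphs without a large clique to be multipartite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that almost all $K_{r+1}$-free graphs on $n$ vertices are $r$-partite for $r$ up to
$$2\log_2 n-2\sqrt{(\log_2 n)/\ln 2}-O(\log\log n),$$
and that this is best possible apart from the error term. The previous range was $r=O(\log n/\log\log n)$. We also determine the logarithmic asymptotics of the proportion of graphs that are $K_{r+1}$-free, on both sides of this threshold. This answers questions of Mousset, Nenadov and Steger and of Balogh and Samotij.

## 1. Introduction

Throughout, $\log$ is the binary logarithm, $L=\log n$, and $r=r(n)\ge2$ is an integer. Let $f(n,r)$ be the number of $K_{r+1}$-free graphs on $[n]$.

### Previous results

For fixed $r$, Erdős, Kleitman and Rothschild [7] proved that
$$\log f(n,r)=\Big(1-\frac1r\Big)\binom n2+o(n^2/r), \tag{1}$$
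and Kolaitis, Prömel and Rothschild [10] proved the stronger statement that almost all $K_{r+1}$-free graphs are $r$-partite.

Mousset, Nenadov and Steger [15] proved (1) for $r+1\le(\ln n)^{1/4}/2$. They asked whether it holds up to the clique number $(2+o(1))L$ of $G(n,1/2)$. Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh [2] proved the structural statement for $r\le(\ln n)^{1/4}$.

Balogh and Samotij [4] extended the structural statement, and hence (1), to
$$r\le \frac{\ln n}{121\ln\ln n}.$$
They suggested that it might hold for $r\le(2-\varepsilon)L$, and remarked that even removing the $\ln\ln n$ would likely require significantly new ideas. The results of [2, 4, 15] use hypergraph containers. Container lemmas have since been improved [5, 6], but to my knowledge the range in [4] is the best known for both problems.

### New results

Put
$$t=2L-r,\qquad t_*=2\sqrt{L/\ln2},\qquad r_*=2L-t_*.$$

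**Theorem 1.**

(a) If $2\le r\le r_*-700\log L$, then almost all $K_{r+1}$-free graphs on $[n]$ are $r$-partite.

(b) If $r_*+2\le r\le n/(3L)$, then almost none of them are $r$-partite.

Define $d=d(n,r)$ by $\log f(n,r)=(1-d)\binom n2$. Thus $G(n,1/2)$ is $K_{r+1}$-free with probability $2^{-d\binom n2}$, and (1) says that $rd\to1$.

**Theorem 2.** If $r\ge2$ and $t/\log L\to\infty$, then
$$d=(1+o(1))\min\Big\{\frac1r,\ \frac{\ln2}{2}\Big(\frac tr\Big)^2\Big\}.$$

**Corollary 3.** For $2\le r\le n$, formula (1) holds if and only if $\liminf t/t_*\ge1$.

In particular, both statements hold for $r\le(2-\varepsilon)L$, and both fail at distance $\Theta(\sqrt{\log n})$ below the clique number of $G(n,1/2)$. Theorem 1 leaves a window of width $O(\log\log n)$ undecided. The constant 700 is not optimised.

### Method

Take a uniformly random $K_{r+1}$-free graph and reveal all pairs meeting a small set of vertices. On a further set of $n/\mathrm{polylog}(n)$ vertices, the edges are then close to independent in relative entropy. Passing to such a set changes $2\log n$ by only $O(\log\log n)$. Janson's inequality therefore gives a nearly sharp constraint on the conditional edge probabilities. A weighted Turán theorem turns this constraint into a bound on the entropy.

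The conditioning step is a form of the pinning lemma of Montanari [13] and Raghavendra and Tan [16]. Conditioning on all pairs that meet a vertex set was used for random metric spaces by Kozma, Meyerovitch, Peled and Samotij [11], and a related argument was used for lower tails by Kozma and Samotij [12]. The weighted Turán theorem combines the Motzkin–Straus argument [14] with pipage rounding [1]. Section 5 adapts Füredi's proof of stability [8], and Section 6 follows the familiar split into high and low degrees, as in [3].

### Conventions and Janson's inequality

We assume that $n$ is large. All implicit constants are absolute. We write $H$ for Shannon entropy and $h$ for the binary entropy function, and use the expansion
$$1-h\Big(\frac{1-\beta}2\Big)=\frac1{\ln2}\sum_{i\ge1}\frac{\beta^{2i}}{2i(2i-1)}\qquad(0\le\beta\le1). \tag{2}$$

Let $F$ be a random graph whose edges appear independently with probabilities $q_e$, and put $q(A)=\prod_{e\in A}q_e$. Janson's inequality [9] states that for any list of nonempty edge sets $A_i$, with repetitions allowed,
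$$\Pr(\text{no }A_i\subseteq F)\le\exp\bigg(-\frac{(\sum_i q(A_i))^2}{2\sum_{(i,j):A_i\cap A_j\ne\emptyset}q(A_i\cup A_j)}\bigg).$$
The sum in the denominator is over ordered pairs and includes $i=j$.

**Lemma 4.** Let $\mu$ be a probability distribution on nonempty edge sets $A$ with $q(A)>0$. For independent $A,A'\sim\mu$, put
$$\Delta=\mathbb E\,\frac{\mathbf 1[A\cap A'\ne\emptyset]}{q(A\cap A')}.$$
The probability that $F$ contains no set in the support of $\mu$ is at most $\exp(-1/(2\Delta))$.

*Proof.* List each $A$ exactly $\lceil K\mu(A)/q(A)\rceil$ times, apply Janson's inequality, and let $K\to\infty$. ∎

## 2. Good sets

In Sections 2 and 3 we assume $2\le r\le2L-700\log L$. Set
$$k=r+1,\quad M=\lceil L^{20}\rceil,\quad \Lambda=\log M,\quad s=\lfloor n/M^8\rfloor,$$
$$\tau=t-32\Lambda,\qquad a=\min\Big\{\frac2r,\ \frac{\ln2}2\Big(\frac\tau r\Big)^2\Big\}.$$
Note that $\tau\ge t-641\log L>1$.

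A *weighting* of a vertex set $R$ assigns a number $p_e\in[0,1/2]$ to each pair $e\subseteq R$. We write $G(R,p)$ for the random graph with these independent edge probabilities. The *cost* of a pair is $c_e=1-h(p_e)$, and $c(S)=\sum_{e\subseteq S}c_e$.

A pair is *blocked* if $p_e<1/M$. A $k$-set is *good* if it contains no blocked pair and has an $r$-subset $S'$ with $c(S')\le ar^2/2$.

**Lemma 5.** If $S$ is good and $T\subseteq S$ has size $j\ge2$, then
$$\prod_{e\subseteq T}p_e^{-1}\le M\,(n/M^{11})^{j-2}.$$

*Proof.* For $e\subseteq S$ write $p_e=(1-\beta_e)/2$ and $w_e=-\log(1-\beta_e)\ge0$. Then $1+w_e=\log(1/p_e)\le\Lambda$. We must show that
$$\sum_{e\subseteq T}(1+w_e)\le\Lambda+(j-2)(L-11\Lambda). \tag{3}$$

Comparing power series gives $-\ln(1-\beta)\le\beta+\beta^2/2-\beta^2\ln(1-\beta)$. Hence
$$w_e\le\beta_e/\ln2+\Lambda\beta_e^2.$$
Let $S'$ be as in the definition of a good set, and put $\sigma=\min\{\tau,3\sqrt r\}$. By (2) and Cauchy–Schwarz,
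$$\sum_{e\subseteq S'}\beta_e^2\le ar^2\ln2\le2r,\qquad \sum_{e\subseteq S'}\frac{\beta_e}{\ln2}\le r^2\sqrt{\frac a{2\ln2}}\le\frac{r\sigma}2.$$
The other $r$ pairs of $S$ each have $w_e\le\Lambda$. Therefore
$$\sum_{e\subseteq S}w_e\le W:=r\sigma/2+3r\Lambda=O(L^{3/2}).$$

Put $j_0=L/\Lambda-1$, and note that $\binom j2=1+(j-2)(j+1)/2$. If $j\le j_0$, the left side of (3) is at most $\Lambda\binom j2\le\Lambda+(j-2)L/2$, which suffices.

If $j_0<j\le r+1$, the left side of (3) is at most
$$\binom j2+W=1+(j-2)\psi(j),\qquad\text{where }\ \psi(x)=\frac{x+1}2+\frac W{x-2}.$$
The function $\psi$ is convex for $x>2$, and $\psi(j_0)=o(L)$. Since $r>j_0-1$, we also have
$$\psi(r+1)=\frac r2+1+\frac\sigma2+3\Lambda+o(1)\le\frac{r+\tau}2+4\Lambda=L-12\Lambda.$$
So $\psi(j)\le L-12\Lambda$, and (3) follows. ∎

**Lemma 6.** Let $p$ be a weighting of an $s$-set $R$. Suppose that at least a $1/M$ fraction of the $M$-subsets of $R$ contain a good set. Then
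$$\Pr\big(G(R,p)\text{ is }K_k\text{-free}\big)\le\exp\Big(-\frac{s^2}{2k^2M^5}\Big).$$

*Proof.* Choose one of these $M$-subsets uniformly, and then a good set $S$ inside it. Put $\theta=M^2/s$. For every nonempty $T\subseteq R$,
$$\Pr(T\subseteq S)\le M(M/s)^{|T|}\le\theta^{|T|}.$$
Apply Lemma 4 with $A=\binom S2$. Condition on $S$ and sum over its possible intersections $T$ with an independent copy. Lemma 5 and the inequality $k\theta\le M^{11}/n$ give
$$\Delta\le\sum_{j=2}^k\frac{(k\theta)^j}{j!}\,M\Big(\frac n{M^{11}}\Big)^{j-2}\le M(k\theta)^2=\frac{k^2M^5}{s^2}.\qquad∎$$

The next lemma is the weighted Turán theorem.

**Lemma 7.** Suppose a weighting of an $M$-set $Q$ has no good set. Define a symmetric matrix by $C_{ij}=1$ if $i=j$ or $ij$ is blocked, and $C_{ij}=c_{ij}/(ar)$ otherwise. Then
$$\sum_{i,j\in Q}C_{ij}\ge M^2/r.$$

*Proof.* Let $\lambda$ be the minimum of $x^{\mathsf T}Cx$ over probability vectors $x$ on $Q$. It suffices to show that $\lambda\ge1/r$.

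Choose a minimiser $x$ whose support $P$ is smallest. By first-order optimality, $(Cx)_i=\lambda$ for all $i\in P$. If a pair $ij\subseteq P$ were blocked, then $C_{ii}+C_{jj}-2C_{ij}=0$. Moving all the mass of $i$ to $j$ would then preserve the value and shrink the support. So $P$ contains no blocked pair.

Suppose $\lambda<1/r$. Then $x_i\le(Cx)_i<1/r$ for $i\in P$, so $|P|\ge r+1$. Every $r$-subset $S'$ of $P$ thus extends to a $k$-subset of $P$. That set is not good, so $c(S')>ar^2/2$.

The function $\Phi(x)=\sum_{i\ne j}C_{ij}x_ix_j$ is concave along any line that transfers mass between two coordinates. If some coordinate of $x$ lies strictly between $0$ and $1/r$, then at least two do, because the coordinates sum to 1. We can transfer mass between these two, without increasing $\Phi$, until one of them equals $0$ or $1/r$.

Repeating this, we reach the uniform vector on some $r$-set $S'\subseteq P$. Hence
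$$\lambda\ge\Phi(x)\ge\frac{2c(S')}{ar\cdot r^2}>\frac1r,$$
a contradiction. ∎

## 3. Pinning vertices

Let $G$ be a uniformly random $K_k$-free graph on $[n]$, and let $G_e$ be the indicator of $e\in G$.

For $0\le i\le n-2$, let $\alpha_i$ be the conditional entropy of $G_e$ given the status of all pairs that meet a fixed $i$-set disjoint from $e$. By symmetry, $\alpha_i$ depends on neither $e$ nor the $i$-set. Conditioning reduces entropy, so $1\ge\alpha_0\ge\alpha_1\ge\dots\ge0$. We can therefore fix $m\in\{0,s,\dots,(M^7-1)s\}$ with
$$\alpha_m-\alpha_{m+s}\le M^{-7}. \tag{4}$$
Note that $m+s\le n/M$.

Let $Y$ record the status of all pairs meeting $[m]$, and let $U=[n]\setminus[m]$. For $e\subseteq U$ define
$$p_e=\Pr(e\in G\mid Y).$$
Deleting $e$ preserves both $Y$ and $K_k$-freeness, so $p_e\le1/2$. Thus $p$ is a random weighting of $U$. Its law is invariant under permutations of $U$.

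**Lemma 8.** Each fixed $M$-subset of $U$ contains a good set with probability at most $2/M$.

*Proof.* Fix an $s$-set $R\subseteq U$. For any pair $e\subseteq R$, every other pair in $R$ meets $R\setminus e$. The chain rule therefore gives
$$H(G[R]\mid Y)\ge\binom s2\alpha_{m+s-2}\ge\binom s2\alpha_{m+s}.$$
Let $D=D(Y)$ be the relative entropy of the conditional law of $G[R]$ with respect to the law of $G(R,p)$. The latter law is the product of the marginals of the former. So by (4),
$$\mathbb ED=\binom s2\alpha_m-H(G[R]\mid Y)\le\frac{s^2}{2M^7}.$$
The conditional law of $G[R]$ is supported on $K_k$-free graphs, so Jensen's inequality gives
$$D\ge-\log\Pr\big(G(R,p)\text{ is }K_k\text{-free}\mid Y\big).$$

Let $\pi=\pi(Y)$ be the fraction of $M$-subsets of $R$ that contain a good set. If $\pi\ge1/M$, then $D\ge s^2/(2k^2M^5)$ by Lemma 6. Markov's inequality yields
$$\Pr(\pi\ge1/M)\le k^2/M^2\le1/M.$$
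Hence $\mathbb E\pi\le2/M$, and the lemma follows by symmetry. ∎

For a pair $e\subseteq U$, put
$$z=\Pr(e\text{ is blocked}),\qquad y=\mathbb E\big[c_e\mathbf 1[e\text{ is not blocked}]\big].$$
Taking expectations in Lemma 7 and using Lemma 8, we get
$$M+M(M-1)\Big(z+\frac y{ar}\Big)\ge\Big(1-\frac2M\Big)\frac{M^2}r.$$
Consequently,
$$z+\frac y{ar}\ge\frac1r-\frac2M. \tag{5}$$

On the other hand,
$$\log f(n,r)=H(G)\le H(Y)+\sum_{e\subseteq U}H(G_e\mid Y)\le\binom n2-\binom{n-m}2\mathbb Ec_e.$$
Since $m\le n/M$ and $\mathbb Ec_e\ge z+y-h(1/M)$, this gives
$$z+y\le d+O(\Lambda/M). \tag{6}$$

Finally, $z+y\ge\min\{1,ar\}\,(z+y/(ar))$. So (5) and (6) imply
$$d\ge\min\Big\{\frac1r,\ \frac{\ln2}2\Big(\frac\tau r\Big)^2\Big\}-O(\Lambda/M). \tag{7}$$

## 4. Proofs of Theorem 2, Theorem 1(b) and Corollary 3

We use two constructions. First, some $r$-partite graph has at least $(1-1/r)\binom n2$ edges. Counting its subgraphs gives
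$$d\le1/r. \tag{8}$$

Second, suppose $0\le t\le t_*$, and let $q=n^{-2/r}=2^{-1-t/r}$. A uniformly random graph with $\lfloor q\binom n2\rfloor$ edges contains a given $K_{r+1}$ with probability at most $q^{\binom{r+1}2}=n^{-(r+1)}$. So at least half of these graphs are $K_{r+1}$-free, and
$$\log f(n,r)\ge h(q)\binom n2-O(L).$$
Apply (2) with $\beta=1-2^{-t/r}\le(t\ln2)/r=O(L^{-1/2})$. This gives
$$d\le\frac{\ln2}2\Big(\frac tr\Big)^2+O(L^{-2})\qquad(0\le t\le t_*). \tag{9}$$

To compare the two bounds, we use the identity
$$r\cdot\frac{\ln2}2\Big(\frac tr\Big)^2=\Big(\frac t{t_*}\Big)^2\frac{2L}r. \tag{10}$$

**Proof of Theorem 2.** Here $\tau=(1-o(1))t$, and the minimum in the theorem is much larger than $L^{-2}$. So (7) gives the lower bound on $d$. If $t\le t_*$, the upper bound follows from (8) and (9). If $t>t_*$, the minimum equals $1/r$ by (10), and (8) suffices. ∎

**Proof of Theorem 1(b).** Suppose first that $0\le t\le t_*-2$. By (9) and (10),
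$$rd\le\Big(1-\frac2{t_*}\Big)^2\Big(1-\frac{t_*}{2L}\Big)^{-1}+O(1/L)=1-\frac{4-2/\ln2}{t_*}+O(1/L).$$
Since $2/\ln2<4$, we obtain
$$\log f(n,r)\ge(1-1/r)\binom n2+\Omega(n^2L^{-3/2}).$$
The number of $r$-partite graphs is at most $r^n2^{(1-1/r)n^2/2}$, which is $o(f(n,r))$.

Now suppose $2L<r\le n/(3L)$. By the first moment bound, almost every graph has clique number and independence number at most $\lceil2L\rceil\le r$. Such a graph is $K_{r+1}$-free and has chromatic number at least $n/\lceil2L\rceil>r$. ∎

**Proof of Corollary 3.** If $\liminf t/t_*\ge1$, then Theorem 2 and (10) give $rd\to1$.

Otherwise $t\le(1-\varepsilon)t_*$ along a subsequence, for some $\varepsilon\in(0,1)$. For terms with $t\ge0$, (9) and (10) give $rd\le(1-\varepsilon)^2+o(1)$. For terms with $t<0$, at least half of all graphs are $K_{r+1}$-free, so $rd\le r/\binom n2=o(1)$. Thus (1) fails. ∎

## 5. Approximate structure

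From now on we assume $2\le r\le r_*-700\log L$. Let $\operatorname{dist}(J)$ be the least number of edges whose deletion makes a graph $J$ $r$-partite. We first prove a robust version of Füredi's stability inequality [8].

**Lemma 9.** Let $J$ be a graph on $u\ge M$ vertices in which fewer than half of the $M$-subsets contain a $K_k$. Then
$$e(J)+\operatorname{dist}(J)\le\Big(1-\frac1r\Big)\frac{u^2}2+O(r^2u^2/M).$$

*Proof.* Put $g=\lceil2ku/M\rceil$ and $X_0=V(J)$. Take an infinite sequence of independent uniform vertices. For $i=1,\dots,k$, do the following.

- If $|X_{i-1}|<g$, stop and declare failure.
- Otherwise let $T_i$ consist of $g$ vertices of largest degree in $J[X_{i-1}]$. Continue reading the sequence until a vertex $v_i\in T_i$ appears, and set $X_i=X_{i-1}\cap N_J(v_i)$.

A run that does not fail finds a $K_k$. The expected number of terms read is at most $ku/g\le M/2$, so with probability at least $1/2$ at most $M$ terms are read. The set of the first $M$ terms can be extended to a uniformly random $M$-subset, so it contains a $K_k$ with probability less than $1/2$. Hence some run fails.

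Fix such a run, so that $|X_j|<g$ for some $j\le r$. For $i\le j$ put $V_i=X_{i-1}\setminus X_i$. Every vertex of $V_i\setminus T_i$ has degree at most $|X_i|$ in $J[X_{i-1}]$. Therefore
$$2e(V_i)+e(V_i,X_i)\le|V_i||X_i|+gu.$$
Summing over $i\le j$ gives
$$e(J)-e(X_j)+\sum_ie(V_i)\le\sum_{i<i'}|V_i||V_{i'}|+(r+1)gu\le\Big(1-\frac1r\Big)\frac{u^2}2+(r+1)gu.$$
The lemma follows because $e(X_j)\le gu$ and $\operatorname{dist}(J)\le\sum_ie(V_i)+gu$. ∎

**Proposition 10.** Almost all $K_{r+1}$-free graphs $G$ on $[n]$ satisfy $\operatorname{dist}(G)\le n^2/L^{13}$.

*Proof.* We keep the notation of Section 3. Now $\tau\ge t_*+1$, so
$$ar\ge\min\{2,(\tau/t_*)^2\}\ge1+1/L.$$
Subtracting (5) from (6) and using (8) gives $y(1-1/(ar))=O(\Lambda/M)$. Together with (6) and (8), this shows that
$$y=O(L\Lambda/M),\qquad z\le1/r+O(\Lambda/M).$$

Let $J$ be the graph on $U$ formed by the pairs with $c_e\le1/r$. By Markov's inequality, a given pair is neither blocked nor in $J$ with probability at most $ry=o(L^{-17})$. Given $Y$, a blocked pair lies in $G$ with probability less than $1/M$. Hence
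$$\Pr(e\notin J)\le1/r+L^{-17},\qquad\Pr(e\in G\setminus J)\le L^{-17}. \tag{11}$$

Blocked pairs have cost greater than $1/2$, so none of them lies in $J$. Since $a\ge1/r$, the vertex set of every $K_k$ in $J$ is good. By Lemma 8 and Markov's inequality, $J$ satisfies the hypothesis of Lemma 9 with probability at least $1-4/M$. With $u=|U|$, it follows that
$$\mathbb E\big[e(J)+\operatorname{dist}(J)\big]\le(1-1/r)u^2/2+O(r^2n^2/M).$$

The first bound in (11) now gives $\mathbb E\operatorname{dist}(J)=O(n^2/L^{17})$. Moreover,
$$\operatorname{dist}(G)\le\operatorname{dist}(J)+e(G[U]\setminus J)+mn.$$
So the second bound in (11) gives $\mathbb E\operatorname{dist}(G)=O(n^2/L^{17})$. Markov's inequality completes the proof. ∎

## 6. Exact structure: proof of Theorem 1(a)

We consider unordered partitions $\Pi$ of $[n]$ into $r$ possibly empty parts $V_1,\dots,V_r$. Let $N(\Pi)$ be the number of *cross pairs*, that is, pairs with ends in different parts. Call $\Pi$ *balanced* if every part has size at least $n/(2r)$. Call it *optimal* for a graph if it minimises the number of edges inside parts.

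Let $\mathcal B$ be the family of graphs on $[n]$ with at most $n^2/L^{13}$ edges. Then
$$\log|\mathcal B|=O(n^2L^{-13}\log L)=o(n^2/L^{12}). \tag{12}$$
By Proposition 10, it suffices to show that only $o(f(n,r))$ of the $K_{r+1}$-free graphs have an optimal partition whose inside edges form a nonempty member of $\mathcal B$.

### Unbalanced partitions

If $\Pi$ is not balanced, then
$$N(\Pi)=\Big(1-\frac1r\Big)\frac{n^2}2-\frac12\sum_i\Big(|V_i|-\frac nr\Big)^2\le\Big(1-\frac1r\Big)\frac{n^2}2-\frac{n^2}{8r^2}.$$
These partitions account for at most $r^n|\mathcal B|\,2^{(1-1/r)n^2/2-n^2/(8r^2)}$ graphs. By (8) and (12), this is $o(f(n,r))$.

### A fixed balanced partition

Fix a balanced $\Pi$, and let $F$ contain each cross pair independently with probability $1/2$. For a nonempty $B\in\mathcal B$ with all edges inside parts, put
$$\rho(B)=\Pr\big(B\cup F\text{ is }K_{r+1}\text{-free and }\Pi\text{ is optimal for }B\cup F\big).$$
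We claim that, uniformly in $\Pi$,
$$\sum_B\rho(B)=o(1). \tag{13}$$

Put $\nu=n/L^5$. For $w\ge\nu$ we have $r2^{r/2}/w\le2L^62^{-t/2}=o(1)$, and therefore
$$\Sigma_1(w):=\sum_{j=1}^r\binom rjw^{-j}2^{\binom j2+2j}=O(r/w),\qquad \Sigma_2(w):=\sum_{j=2}^r\binom rjw^{-j}2^{\binom j2}=O(r^2/w^2).$$
Indeed, the $j$th terms are at most, respectively,
$$\frac{4r}w\Big(\frac{r2^{(j+4)/2}}w\Big)^{j-1}\qquad\text{and}\qquad\frac{2r^2}{w^2}\Big(\frac{r2^{(j+1)/2}}w\Big)^{j-2}.$$

*Case 1: $B$ has a vertex $v$ of degree at least $\nu$.* Expose the edges of $F$ at $v$. For $\Pi$ to be optimal, $v$ must have at least $\nu$ neighbours in every part, since otherwise we could move $v$. Assume that it does.

Choose one neighbour of $v$ uniformly and independently from each part, and let $A$ be the set of pairs among these $r$ vertices. All of them are unexposed cross pairs, and $A\subseteq F$ creates a $K_{r+1}$. In Lemma 4 we have
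$$\Delta\le\Sigma_2(\nu)=O(L^{12}/n^2).$$
So $\rho(B)\le\exp(-\Omega(n^2/L^{12}))$. By (12), these $B$ contribute $o(1)$ to (13).

*Case 2: $B$ has maximum degree less than $\nu$.* Let $b\ge1$ be the size of a maximum matching of $B$. At least $b/r$ edges of this matching lie in one part.

Choose one of these edges uniformly, and independently choose a uniform vertex from each of the other $r-1$ parts. Let $A$ be the set of cross pairs among the resulting $r+1$ vertices. Again $A\subseteq F$ creates a $K_{r+1}$.

Suppose two independent choices agree in exactly $j$ of the other parts. They share $\binom j2+2j$ cross pairs if they use the same matching edge, which happens with probability at most $r/b$. Otherwise they share $\binom j2$ cross pairs. Hence
$$\Delta\le\frac rb\,\Sigma_1\Big(\frac n{2r}\Big)+\Sigma_2\Big(\frac n{2r}\Big)=O\Big(\frac{r^3}{bn}+\frac{r^4}{n^2}\Big)=O\Big(\frac{L^4}{bn}\Big),$$
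and $\rho(B)\le\exp(-\Omega(bn/L^4))$.

The $2b$ vertices of a maximum matching cover all edges of $B$. So the number of such $B$ with a given $b$ is at most
$$\Big(n\sum_{i\le\nu}\binom ni\Big)^{2b}=\exp\big(O(bnL^{-5}\log L)\big).$$
These $B$ therefore contribute at most $\sum_{b\ge1}\exp(-\Omega(bn/L^4))=o(1)$. This proves (13).

### Summing over balanced partitions

By (13), the balanced partitions account for $o(1)\sum_{\Pi\text{ balanced}}2^{N(\Pi)}$ graphs. It remains to show that
$$\sum_{\Pi\text{ balanced}}2^{N(\Pi)}\le(1+o(1))f(n,r). \tag{14}$$

Fix a balanced $\Pi$ and put $\ell=\lceil3L\rceil$. With probability $1-o(1)$, uniformly in $\Pi$, the graph $F$ has two properties:

1. Every vertex has at least $n/(6r)$ neighbours in each part other than its own.
2. Any two $\ell$-sets lying in two different parts are joined by an edge.

The first follows from Chernoff's bound, and the second from $n^{2\ell}2^{-\ell^2}=o(1)$.

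Consider any proper $r$-colouring of such an $F$. Call a colour *popular* in a part if it occurs there at least $\ell$ times. Every part has a popular colour, and by property 2 no colour is popular in two parts. So each part has exactly one popular colour.

After renaming colours, all but at most $r\ell<n/(6r)$ vertices of $V_i$ have colour $i$. By property 1, each vertex of $V_i$ has a neighbour of every colour other than $i$, and so it has colour $i$. Thus $\Pi$ is the only partition of $F$ into $r$ independent sets.

Each balanced $\Pi$ therefore yields $(1-o(1))2^{N(\Pi)}$ graphs that are $r$-partite and arise from no other partition. All of them are $K_{r+1}$-free. This proves (14), and with it Theorem 1(a). ∎
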